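\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A counting proof of Ma\~n\'e's theorem for expansive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigue and Rego proved that a non-trivial minimal expansive flow on a compact metric space is one-dimensional, and hence is the suspension of a minimal subshift. We give a short, elementary proof. It uses neither spiral points, catenary metrics, fields of cross-sections nor the earlier theorem of Keynes and Sears. Instead, the pigeonhole principle shows that, for a regular expansive flow in dimension greater than one, any given finite set is avoided by some orbit closure. This also shows at once that such a flow has infinitely many minimal sets.
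\end{abstract}
\maketitle

\section{Introduction}

A dynamical system is expansive when distinct orbits cannot stay uniformly close. The notion goes back to Utz \cite{U} for homeomorphisms and to Bowen and Walters \cite{BW} for flows, and in both settings it restricts the topology of the phase space. For flows, orbits are compared up to a change of time, so two nearby orbits may drift arbitrarily far out of phase. This drift long obstructed the description of minimal expansive flows. The purpose of this note is to obtain that description by an argument in which the drift does not have to be controlled.

We first fix the terminology. Let $(X,d)$ be a non-empty compact metric space and let $\phi$ be a \emph{flow} on $X$, that is, a continuous action $(t,x)\mapsto\phi_t(x)$ of $\R$. We write $\phi_I(A)=\{\phi_t(x):t\in I,\ x\in A\}$. The flow is \emph{regular} if it has no fixed points, and \emph{non-trivial} if $X$ has more than one point.

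\begin{definition}
A \emph{minimal set} is a non-empty compact invariant set containing no smaller such set. The flow is \emph{minimal} if $X$ is a minimal set.
\end{definition}

\begin{definition}\label{defexp}
The flow $\phi$ is \emph{expansive} if for each $\eps>0$ there is $c>0$ with the following property: if $h\colon\R\to\R$ is an increasing homeomorphism fixing $0$ and $d(\phi_t(x),\phi_{h(t)}(y))\leq c$ for all $t\in\R$, then $y\in\phi_{[-\eps,\eps]}(x)$.
\end{definition}

The starting point is a result in discrete time.

\begin{theorem}[Ma\~n\'e \cite{Ma}]
A compact metric space carrying a minimal expansive homeomorphism is zero-dimensional.
\end{theorem}

Kato \cite{Kato} extended this to continuum-wise expansive homeomorphisms. Artigue \cite{ArMin} found a short proof, which passes to a power of the map, and left open whether it can be adapted to flows. Ma\~n\'e's own argument had been adapted by Keynes and Sears, under a hypothesis on \emph{spiral points}. These are the points whose forward orbit is asymptotic, after a change of time, to a later part of itself.

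\begin{theorem}[Keynes--Sears \cite{KS}]\label{thmKS}
A non-trivial minimal expansive flow without spiral points has a one-dimensional phase space.
\end{theorem}

The extra hypothesis was removed in 2025 by Artigue and Rego. Theirs is the result that we reprove.

\begin{mainthm}[Artigue--Rego \cite{AR}]\label{minexp}
If $X$ carries a non-trivial minimal expansive flow, then $\dim X=1$. Moreover, a non-trivial flow is minimal and expansive if and only if it is conjugate to a suspension of a minimal subshift.
\end{mainthm}

Here subshifts are two-sided and have a finite alphabet, and suspensions have a continuous positive roof function.

The proof in \cite{AR}, the only earlier one known to us, rests on Theorem \ref{thmKS}. It uses fields of cross-sections \cite{ArFCS} and catenary sectional metrics \cite{ArCat} to show that a spiral point of an expansive flow accumulates on a periodic orbit. We use none of these results, and we do not recover the statement about spiral points.

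Our argument is a count. Suppose that a cross-section contains a non-degenerate continuum. Letting it grow and cutting it in two, $k$ times over, gives $2^k$ separated pieces within a time $L$ proportional to $k$. A sufficiently small ball is visited by at most one piece in each unit of time. So if $2^k>L$, some piece misses the ball altogether. We start again from that piece, and in the end obtain an orbit which is not dense. Finitely many balls are avoided just as easily, which gives the second main result of \cite{AR} with no further work.

\begin{mainthm}[Artigue--Rego \cite{AR}]\label{minimalsets}
If $\dim X>1$, then every regular expansive flow on $X$ has infinitely many minimal sets.
\end{mainthm}

The ingredients have precedents. Trimming a growing continuum so that it avoids an open set is the strategy of \cites{Ma,Kato,ArMin}. Repeated cutting in two is Kato's method for proving positive entropy \cite{Kato}, carried over to flows by Arbieto, Cordeiro and Pacifico \cite{ACP}. Playing exponentially many choices against linearly many obstacles is familiar from constructions of non-dense orbits by Schmidt's game, see for instance \cite{BFK}. What we add is the observation that this count applies to the pieces of a continuum and makes the study of spiral points unnecessary. Apart from textbook topology, we quote only the fact that suspension preserves and reflects expansiveness, and only for the second sentence of Theorem \ref{minexp}.

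Section \ref{SecPre} sets up cross-sections and a discrete form of expansiveness. Section \ref{SecCont} contains the count and the proof of Theorem \ref{minexp}. Theorem \ref{minimalsets} is deduced in Section \ref{SecMin}.

\section{Preliminaries}\label{SecPre}

The material of this section is standard, and we prove the dynamical statements in the form we need. A \emph{continuum} is a non-empty compact connected set. It is \emph{non-degenerate} if it has more than one point. We use the boundary bumping theorem \cite{Nadler}*{Theorem 5.4}, applied to a ball.

\begin{lemma}\label{bump}
If $C$ is a continuum, $a,b\in C$ and $0<r<d(a,b)$, then there is a continuum $D\subset C$ with $a\in D$ and $\max_{y\in D}d(a,y)=r$.
\end{lemma}

Let $\phi$ be a regular flow. Its periods are bounded away from zero, because a limit of periodic points with periods tending to zero is a fixed point. Multiplying time by a positive constant affects none of our statements, so we assume from now on that
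\begin{equation}\label{period}
\phi_t(x)\neq x\quad\text{for all }x\in X\text{ and }0<|t|\leq 6.
\end{equation}
The next lemma is a version of Whitney's construction of cross-sections \cite{Wh}.

\begin{lemma}\label{sections}
There are compact sets $S_1,\dots,S_m\subset X$ such that:
\begin{enumerate}
\item[(a)] if $y\in S_i$, $\phi_t(y)\in S_i$ and $|t|\leq2$, then $t=0$;
\item[(b)] the interiors of the sets $B_i=\phi_{[-1,1]}(S_i)$ cover $X$, and each $S_i$ meets the interior of $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$. By \eqref{period} and Tietze's theorem there is a continuous $\theta\colon X\to\R$ with $\theta(\phi_t(x))=t$ for $|t|\leq3$. Put $G(y)=\int_0^1\theta(\phi_s(y))\,ds$. The derivative
\[
\frac{d}{dt}G(\phi_t(y))=\theta(\phi_{t+1}(y))-\theta(\phi_t(y))
\]
equals $1$ when $y=x$ and $|t|\leq2$. It is therefore positive for $|t|\leq2$ and all $y$ in a compact neighborhood $V$ of $x$. Hence $S=\{y\in V:G(y)=G(x)\}$ contains $x$ and satisfies (a). Take $0<\eps<1$ with $\phi_{[-\eps,\eps]}(x)$ in the interior of $V$. For $y$ near $x$ we have $\phi_{[-\eps,\eps]}(y)\subset V$ and $G(\phi_{-\eps}(y))<G(x)<G(\phi_\eps(y))$, so $\phi_{[-\eps,\eps]}(y)$ meets $S$. Thus $x$ is interior to $\phi_{[-1,1]}(S)$, and we conclude by compactness.
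\end{proof}

We fix these sets and call them the \emph{sections}. By (a), the map $(t,y)\mapsto\phi_t(y)$ is a homeomorphism from $[-1,1]\times S_i$ onto $B_i$.

\begin{remark}\label{dim}
If no section contains a non-degenerate continuum, then $\dim X=1$. Indeed, each $S_i$ is then compact and totally disconnected, hence zero-dimensional. So $\dim B_i\leq1$ by the product theorem, and $\dim X\leq1$ by the sum theorem for closed sets \cite{HW}*{Chapters II and III}. Finally, $X$ contains an arc.
\end{remark}

Flowing forward or backward to a section gives continuous maps
\[
f_i^{\pm}\colon\phi_{\mp2}(B_i)\to S_i,\qquad f_i^{\pm}(\phi_{\mp t}(y))=y\quad(y\in S_i,\ 1\leq t\leq3).
\]

\begin{definition}
A \emph{holonomy of length} $n\geq0$ is a composition of $n$ of the maps $f_i^+$, on its natural compact domain. A \emph{chain} is a finite or infinite sequence $(x_n)$ in $X$ with $x_{n+1}\in\phi_{[1,3]}(x_n)$ for all consecutive indices.
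\end{definition}

There are finitely many holonomies of length $n$, and they move each point forward along its orbit by a time in $[n,3n]$. Expansiveness will enter the count only through the following lemma; compare \cite{BW}*{Theorem 3} and \cite{KS}*{Corollary 2.11}.

\begin{lemma}\label{unif}
If $\phi$ is expansive, there are $\delta>0$ and an integer $N\geq1$ such that:
\begin{enumerate}
\item[(a)] every set of diameter at most $\delta$ lies in the domain of some $f_i^+$ and in the domain of some $f_j^-$;
\end{enumerate}
and, for any chains $(x_n)$ and $(y_n)$ with $x_0,y_0$ in a common section,
\begin{enumerate}
\item[(b)] if $d(x_n,y_n)\leq\delta$ for all $n\in\Z$, then $x_0=y_0$;
\item[(c)] if $d(x_n,y_n)\leq\delta$ for all $|n|\leq N$, then $d(x_0,y_0)<\delta/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lebesgue number lemma, (a) holds for all small $\delta$. Let $c$ be given by Definition \ref{defexp} for $\eps=1$. If $\delta$ is small enough, then for all $x,y\in X$, $s,t\in[1,3]$ and $u\in[0,1]$,
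\begin{equation}\label{interp}
d(x,y)\leq\delta\ \text{ and }\ d(\phi_s(x),\phi_t(y))\leq\delta
\quad\Longrightarrow\quad d(\phi_{us}(x),\phi_{ut}(y))\leq c.
\end{equation}
Otherwise, letting $\delta\to0$, we find $x,s,t,u$ with $\phi_s(x)=\phi_t(x)$ and $\phi_{us}(x)\neq\phi_{ut}(x)$, whereas the equality forces $s=t$ by \eqref{period}. Fix $\delta$ satisfying (a) and \eqref{interp}.

For (b), write $x_n=\phi_{s_n}(x_0)$ and $y_n=\phi_{t_n}(y_0)$, where $s_0=t_0=0$ and both sequences of times have increments in $[1,3]$. Let $h$ map each $[s_n,s_{n+1}]$ affinely onto $[t_n,t_{n+1}]$, with $h(s_n)=t_n$. By \eqref{interp}, $d(\phi_t(x_0),\phi_{h(t)}(y_0))\leq c$ for all $t$. So $y_0\in\phi_{[-1,1]}(x_0)$, and $x_0=y_0$ by Lemma \ref{sections}(a).

If (c) failed for every $N$, a diagonal subsequence of the counterexamples would converge termwise to two bi-infinite chains contradicting (b). Here we use that the sections are compact and finite in number, and that the relation $x'\in\phi_{[1,3]}(x)$ is closed.
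\end{proof}

\section{Growing Continua and Non-dense Orbits}\label{SecCont}

Both main theorems come from the following statement.

\begin{theorem}\label{avoid}
Let $\phi$ be regular and expansive, and suppose that some section contains a non-degenerate continuum. Then for every finite set $F\subset X$ there is an orbit whose closure is disjoint from $F$.
\end{theorem}

Let us first deduce Theorem \ref{minexp}. For its second sentence we use \cite{BW}*{Theorem 6}: a suspension of a homeomorphism of a compact metric space is expansive if and only if the homeomorphism is. The same equivalence holds for minimality, since the closed invariant sets of a suspension correspond to those of its base.

\begin{proof}[Proof of Theorem \ref{minexp}]
A non-trivial minimal flow is regular and all its orbits are dense. If it is also expansive, Theorem \ref{avoid} shows that its sections are totally disconnected. So $\dim X=1$ by Remark \ref{dim}.

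The passage to a subshift is routine. Choose a non-empty set $Y$, open and closed in $S_1$, which lies in the interior of $B_1$. For $0<\eps<1$ the set $\phi_{(-\eps,\eps)}(Y)$ is open in $B_1$, so it is a neighborhood of $Y$ in $X$. It follows that $\phi_I(Y)$ is open for every open interval $I$. By minimality, every orbit meets $Y$ at arbitrarily large positive and negative times. The first return time $\tau\colon Y\to(2,\infty)$ is continuous, because for $a>2$ the sets
\[
\{\tau\leq a\}=Y\cap\phi_{[-a,-2]}(Y)\quad\text{and}\quad\{\tau<a\}=Y\cap\phi_{(-a,0)}(Y)
\]
are respectively closed and open in $Y$. Thus the first return map $R$ is a homeomorphism of $Y$, and $(y,t)\mapsto\phi_t(y)$ conjugates its suspension under $\tau$ to $\phi$. Hence $R$ is minimal and expansive. Partition $Y$ into finitely many open and closed sets of diameter less than an expansive constant of $R$. The itinerary map is then continuous and injective, so it conjugates $R$ to a minimal subshift.

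Conversely, subshifts are expansive, so a suspension of a minimal subshift is minimal and expansive.
\end{proof}

We turn to Theorem \ref{avoid}. Assume its hypotheses for the rest of the section, and fix $\delta$ and $N$ as in Lemma \ref{unif}.

\begin{definition}
A set has a \emph{thin past} if any two of its points are the last terms $x_0,y_0$ of chains $(x_n)_{n=-N}^0$ and $(y_n)_{n=-N}^0$ with $d(x_n,y_n)\leq\delta$ for $-N\leq n<0$. A continuum is \emph{ripe} if it lies in a section, has a thin past and has diameter greater than $\delta$.
\end{definition}

A thin past is inherited by subsets. It also passes from $D$ to $f_i^+(D)$ when $D$ lies in the domain of $f_i^+$ and $\diam D\leq\delta$: append one term to each chain and drop the first.

\begin{lemma}\label{exists}
After reversing time if necessary, there is a ripe continuum.
\end{lemma}

\begin{proof}
Let $C_0$ be a non-degenerate continuum in a section. Using Lemma \ref{unif}(a) to choose the maps, put $C_{n+1}=f_i^+(C_n)$ for $n\geq0$ and $C_{n-1}=f_j^-(C_n)$ for $n\leq0$. In each direction, stop as soon as the diameter exceeds $\delta$. By Lemma \ref{bump} and the uniform continuity of the maps $f_i^\pm$, we may take $C_0$ so small that $\diam C_n\leq\delta$ for $|n|\leq N$.

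By Lemma \ref{unif}(b), applied to two distinct points of $C_0$, the process stops at some $C_n$. Reversing time exchanges $f_i^+$ with $f_i^-$ and preserves the sections, $\delta$ and $N$, so we may assume that $n>0$. Then $n>N$, and the sets $C_{n-N},\dots,C_{n-1}$ show that $C_n$ has a thin past. So $C_n$ is ripe.
\end{proof}

\begin{lemma}\label{double}
Every ripe continuum contains two continua, at distance at least $\delta/3$ from each other, each of which is mapped onto a ripe continuum by a holonomy of length between $1$ and $N$.
\end{lemma}

\begin{proof}
Let $C$ be ripe and take $a,b\in C$ with $d(a,b)>\delta$. Lemma \ref{bump} gives a continuum $D_0\subset C$, inside the closed $\delta/3$-ball about $a$, which contains $a$ and a point $a'$ with $d(a,a')=\delta/3$. As long as $\diam D_n\leq\delta$, put $D_{n+1}=f_i^+(D_n)$ for a suitable $i$. All these continua have a thin past.

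If $D_0,\dots,D_N$ all had diameter at most $\delta$, the thin past of $D_0$ and the successive images of $a$ and $a'$ would give two chains contradicting Lemma \ref{unif}(c). So $D_n$ is ripe for some $1\leq n\leq N$. The same construction at $b$ gives the second continuum, and the distance between the two is at least $d(a,b)-2\delta/3>\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
The conclusion does not depend on the direction of time, so by Lemma \ref{exists} we may assume that a ripe continuum exists. Choose $k\geq1$ so large that
\begin{equation}\label{count}
2^k>L\cdot\#F,\qquad\text{where }L=3kN.
\end{equation}

\smallskip
\textbf{Step 1: the set to be avoided.} Let $Q$ be the set of pairs $(x,y)$ of points in a common section such that $d(g(x),g(y))\geq\delta/3$ for some holonomy $g$ of length at most $kN$ defined at both points. There are finitely many such holonomies, so $Q$ is compact. If $(x,y)\in Q$, then $x\neq y$, and Lemma \ref{sections}(a) gives $\phi_s(x)\neq\phi_t(y)$ whenever $|s-t|\leq1$. By compactness there is $\rho>0$ such that
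\begin{equation}\label{sep}
d(\phi_s(x),\phi_t(y))\geq2\rho\quad\text{for }(x,y)\in Q,\ s,t\in[0,L],\ |s-t|\leq1.
\end{equation}
Let $U$ be the union of the open balls $B(p,\rho)$ with $p\in F$.

\smallskip
\textbf{Step 2: the count.} Let $C$ be any ripe continuum. Apply Lemma \ref{double} to $C$, then to the two resulting ripe continua, and so on for $k$ generations. Taking preimages in $C$, we obtain sets $E_w\subset C$, indexed by $w\in\{0,1\}^k$, such that:
\begin{enumerate}
\item[(i)] a holonomy of length between $k$ and $kN$ maps $E_w$ onto a ripe continuum, which therefore lies in $\phi_{[1,L]}(E_w)$;
\item[(ii)] $E_v\times E_w\subset Q$ whenever $v\neq w$.
\end{enumerate}
For (ii), consider the holonomy belonging to the longest common prefix of $v$ and $w$ (the identity, if the prefix is empty). It sends $E_v$ into one and $E_w$ into the other of two continua given by Lemma \ref{double}, and these are at least $\delta/3$ apart.

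By (ii) and \eqref{sep}, for each $p\in F$ and each $l\in\{0,\dots,L-1\}$ there is at most one $w$ such that $\phi_{[l,l+1]}(E_w)$ meets $B(p,\rho)$. By \eqref{count}, some $w$ satisfies
\[
\phi_{[0,L]}(E_w)\cap U=\emptyset.
\]
Let $C'$ be the ripe continuum given by (i) for this $w$. Every point of $C'$ is the end of an orbit segment of duration at least $1$ which starts in $C$ and avoids $U$.

\smallskip
\textbf{Step 3: iteration.} Since $U$ does not depend on $C$, we can apply Step 2 to $C'$, and continue indefinitely. Concatenating backward from a point of the $n$-th continuum gives an orbit segment of duration at least $n$ in $X\setminus U$. Hence the nested compact sets $\{x:\phi_{[-T,T]}(x)\subset X\setminus U\}$, $T>0$, are non-empty. A point in their intersection has its orbit closure in $X\setminus U$, which is disjoint from $F$.
\end{proof}

\section{Proof of Theorem \ref{minimalsets}}\label{SecMin}

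Theorem \ref{minexp} needed Theorem \ref{avoid} only for a single point. We now use it for a finite set.

\begin{proof}[Proof of Theorem \ref{minimalsets}]
Since $\dim X>1$, some section contains a non-degenerate continuum, by Remark \ref{dim}. Suppose that there are only finitely many minimal sets, and let $F$ consist of one point from each. Theorem \ref{avoid} gives an orbit closure disjoint from $F$. Like every non-empty compact invariant set, it contains a minimal set. That minimal set misses $F$, a contradiction.
\end{proof}

\end{document}
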